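# On the validity of mean-field amplitude equations for counterpropagating wavetrains beyond their natural time scale

Claude

*Autonomous unpublished manuscript*

Pierce and Wayne proved that periodic modulations of two counterpropagating sine-Gordon wavetrains of amplitude $\epsilon$ obey mean-field nonlinear Schrödinger equations, with an error $O(\epsilon^2)$, for times $O(\epsilon^{-2})$. We obtain estimates for all time. For an open dense set of envelopes of arbitrary size, the solution stays forever within $O(\epsilon^2)$ of the wavetrains built from one invariant torus of the amplitude equations. Its distance from the mean-field approximation itself is $O(\epsilon^2(1+\epsilon^2|t|))$. The approximation is therefore valid for $t=o(\epsilon^{-3})$, and this time scale is optimal. Both estimates hold up to times $O(\epsilon^{-3})$ for every odd nonlinearity of focusing type, integrable or not. For the sine-Gordon equation with arbitrary $H^1$ envelopes, the amplitude equations are valid on every time interval of length $O(\epsilon^{-2})$, however late it begins.

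# 1 Introduction

The validity of Schrödinger-type amplitude equations on their natural time scale is by now well understood. Kirrmann, Schneider and Mielke [14] treated a single wavetrain with a cubic nonlinearity. Pierce and Wayne [16] (PW, hereafter) treated counterpropagating wavetrains of the sine-Gordon (SG, hereafter) equation. They showed that periodic envelopes obey mean-field nonlinear Schrödinger equations (MFNLS, hereafter). Later work covered other mean-field systems [17], finer descriptions of the interaction [4], quasilinear equations [5] and rough envelopes [10]. These approximation theorems concern times $T_0\epsilon^{-2}$ with $T_0$ fixed. Their error bounds rest on Gronwall's inequality and deteriorate exponentially with $T_0$.

Much less is known about longer times. Feola and Giuliani [7] reach $\epsilon^{-2-d}$, $d<1$, for a single periodic Klein-Gordon wavetrain. They require the amplitude to be a high power of the inverse period, which excludes the scaling of PW. Bambusi, Belloni and Giuliani [1] approximate a family of small KAM solutions uniformly in time in the nonrelativistic limit. Belloni and Giuliani [3] bound the solutions of higher order amplitude equations up to times $\epsilon^{-3}$, but do not compare them with the governing equation.

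We return to the periodic problem of PW, with their scaling, their norm and their class of initial errors. For an open dense set of envelopes we prove that the error is at most $C\epsilon^2(1+\epsilon^2|t|)$ for all $t$ (Theorem 3 and Corollary 1). All of the growth comes from a drift of phases along an invariant torus of the MFNLS equations, since the distance to that torus remains $O(\epsilon^2)$ (Theorem 2). The proof shows that, near each carrier wavenumber, the SG spectral problem is an $O(\epsilon)$ perturbation of the Zakharov-Shabat problem for the envelope. The resulting bounds on the actions are square summable, and so give an estimate in the energy norm without loss.

Several ideas are borrowed. Zakharov and Kuznetsov [18] observed formally that multiple scale expansions carry Lax pairs to Lax pairs. The closest rigorous precedent is the work of Bambusi, Kappeler and Paul [2], who related the spectrum and actions of a long Toda chain to those of two KdV equations. Lemma 2 follows the idea of Killip, Vişan and Zhang [13] of obtaining norms from spectral invariants at imaginary parameter; see also [15]. Integrals of an integrable system serve as adiabatic invariants of a nearby system in [8]. The action-angle coordinates which we use are due to Kappeler and Topalov [12] (KT, hereafter). We end with examples which show that neither the time scale nor the restriction on the envelopes can be removed.

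# 2 The Amplitude Equations

We study real solutions of

$$\partial_t^2u=\partial_x^2u-f(u),\qquad f(u)=\sin u+O(u^5), \tag{1}$$

with $f$ smooth. Every smooth odd $f$ with $f'(0)>0>f'''(0)$ takes this form after rescaling $x$, $t$ and $u$. Fix $k>0$, and put $\omega=\sqrt{1+k^2}$ and $c_g=k/\omega$. Solutions have period $1/\epsilon$, where $m=k/(2\pi\epsilon)$ is an integer. The envelopes are then functions on $\mathbb T=\mathbb R/\mathbb Z$. Since their size is arbitrary, other envelope periods reduce to this one by rescaling $\epsilon$. Throughout, $\epsilon$ is sufficiently small and constants are independent of $\epsilon$.

For $g$ of period $1/\epsilon$, let $\langle g\rangle$ be its mean and $\hat g(\xi)$, $\xi\in2\pi\epsilon\mathbb Z$, its Fourier coefficients. We write $\Lambda$ both for $(1-\partial_x^2)^{1/2}$ and for its symbol, and set

$$\|g\|^2=\langle|g|^2\rangle,\quad \|g\|_E=\|\Lambda g\|,\quad |g|_1=\sum|\hat g(\xi)|,\quad \|g\|_*=\|g\|_E+|g|_1 .$$

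The symbols $L^2$ and $H^j$ refer to functions on $\mathbb T$. By the Cauchy-Schwarz inequality,

$$\|g\|_\infty\le|g|_1\le C\epsilon^{-1/2}\|g\|_E . \tag{2}$$

We describe a solution by

$$Z=\frac{u+i\Lambda^{-1}\partial_tu}{2\epsilon},\qquad u=\epsilon(Z+\bar Z),\quad \partial_tu=-i\epsilon\Lambda(Z-\bar Z).$$

The norm used by PW is $(\|u\|_E^2+\|\partial_tu\|^2)^{1/2}=2\epsilon\|Z\|_E$, so their error $O(\epsilon^2)$ is an error $O(\epsilon)$ in $Z$. Twice the mean energy density equals $4\epsilon^2\|Z\|_E^2(1+O(\|u\|_\infty^2))$. By (2) and continuity, a solution with $\|Z(0)\|_E\le K$ is therefore global and satisfies $\|Z(t)\|_E\le2K$.

With $\chi^\pm=\epsilon(x\mp c_gt)$ and $\tau=\epsilon^2t$, the approximation is

$$u_A=\epsilon(Z_A+\bar Z_A),\qquad Z_A=\sum_\pm A^\pm(\chi^\pm,\tau)e^{i(\pm kx-\omega t)} .$$

Our $A^-$ is the conjugate of that of PW. The MFNLS equations are

$$2i\omega\partial_\tau A^\pm+\omega^{-2}\partial_\chi^2A^\pm+\big(\tfrac12|A^\pm|^2+\sigma^\mp\big)A^\pm=0,\qquad \sigma^\pm=\|A^\pm\|_{L^2}^2 . \tag{3}$$

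We need the theorem of PW in the following uniform version.

**Lemma 1** *Let $J$ be a time interval of length at most $T\epsilon^{-2}$, and let $t_0\in J$. Suppose that on $J$ we have $\|u\|_\infty\le K\epsilon$, $\|A^\pm\|_{L^\infty}\le K$ and $\|A^\pm\|_{H^4}\le K'$. Then*

$$\sup_J\|Z-Z_A\|_E\le C(K,T)\,\|Z(t_0)-Z_A(t_0)\|_E+C(K,K',T)\,\epsilon .$$

**Proof:** We use the improved approximation of PW,

$$\tilde u=u_A+\epsilon^2\Big(\sum_\pm B^\pm e^{i(\pm kx-\omega t)}+cc\Big)+u_3,\qquad B^\pm=\pm\frac{i}{4k}A^\pm\int_0^{\chi^\mp}(|A^\mp|^2-\sigma^\mp)\,d\chi .$$

Here $u_3$ consists of the harmonics $e^{i(jkx-l\omega t)}$ of $u_A^3/6$ with $(|j|,|l|)\ne(1,1)$, each divided by $1+j^2k^2-l^2\omega^2$. These divisors are $-8$, $8k^2$ and $-8\omega^2$.

In $\mathrm{Res}=\partial_t^2\tilde u-\partial_x^2\tilde u+f(\tilde u)$ all terms of order up to $\epsilon^3$ cancel. The others contain at most two slow derivatives in total, so (3) and the $H^4$ bound give $\|\mathrm{Res}\|\le C\epsilon^4$. The error $R=u-\tilde u$ thus satisfies

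$$\|\partial_t^2R+\Lambda^2R\|\le C(K)\epsilon^2\|R\|+C\epsilon^4 .$$

Apply the energy inequality and Gronwall's lemma. Finally, the $Z$ variable of $\tilde u$ differs from $Z_A$ by $O(\epsilon)$ in $\|\cdot\|_E$. □

The $\sigma^\pm$ are constant, and $v=\frac\omega2A^\pm e^{-i\sigma^\mp\tau/2\omega}$ solves the focusing NLS equation

$$i\partial_{\tau'}v+\partial_\chi^2v+2|v|^2v=0,\qquad \tau'=\tau/2\omega^3 . \tag{4}$$

For a pair $S=(S^+,S^-)$ of functions on $\mathbb T$, put

$$W[S](x)=\frac2\omega\sum_\pm S^\pm(\epsilon x)e^{\pm ikx}.$$

Then $Z_A(t)=W[\Phi_t\varphi]$, where $\varphi^\pm=\frac\omega2A^\pm(\cdot,0)$. The flow $\Phi_t$ acts on each component by the NLS flow, a translation by $\pm\epsilon c_gt$, and multiplication by $\exp(-i\omega t+i\sigma^\mp\tau/2\omega)$.

We next recall the spectral theory of (4). Let $M(\lambda;v_1,v_2)$ be the monodromy matrix over $\mathbb T$ of the Zakharov-Shabat system

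$$\Psi'=\begin{pmatrix}-i\lambda&-v_1\\ v_2&i\lambda\end{pmatrix}\Psi . \tag{5}$$

Let $\Delta$ be its trace, and abbreviate $\Delta(\lambda;v)=\Delta(\lambda;v,\bar v)$. The periodic spectrum of $v$ is the set of zeros of $\Delta^2-4$. It determines $\Delta$ and $\|v\|_{L^2}$. For $(v_1,v_2)$ in a bounded subset of $L^2\times L^2$ and $|\mathrm{Im}\,\lambda|\le2$, the matrix $M$ is analytic, bounded and uniformly Lipschitz. Moreover, with $E_\lambda=\mathrm{diag}(e^{-i\lambda},e^{i\lambda})$,

$$\sum_{n\in\mathbb Z}\ \sup_{|\lambda-n\pi|\le2}|M(\lambda;v_1,v_2)-E_\lambda|^2\le C \tag{6}$$

(see [9]).

Let $\mathcal T(\varphi)$ be the connected component containing $\varphi$ of the set of functions with the same periodic spectrum as $\varphi$. It is invariant under translations and constant changes of phase. Let $\mathfrak h^j$ be the space of sequences with $\sum(1+n^2)^j|z_n|^2<\infty$. The next statement collects Theorems 1.1, 1.2 and 2.1 and Corollary 1.1 of KT, together with their construction of the actions. The case $\psi=0$ is due to [11].

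**Proposition 1 (KT)** *Let $\psi\in L^2$ have simple periodic spectrum, or let $\psi=0$. There are a neighborhood $\mathcal U$ of $\mathcal T(\psi)$ in $L^2$ and a real analytic diffeomorphism $z=(z_n)_{n\in\mathbb Z}$ of $\mathcal U$ onto an open subset of $\ell^2$ with the following properties, for every integer $j\ge0$.*

*(a) The map $z$ restricts to a real analytic diffeomorphism of $\mathcal U\cap H^j$ onto its image in $\mathfrak h^j$.*

*(b) If $\varphi\in\mathcal U\cap H^j$, then $\mathcal T(\varphi)\subset\mathcal U$ is compact in $H^j$, and $z$ maps it onto the product of the circles of radii $|z_n(\varphi)|$. If $\psi$ has simple spectrum, no $z_n(\psi)$ vanishes.*

*(c) For $\varphi\in\mathcal U\cap H^1$, the flow of (4) on $\mathcal T(\varphi)$ rotates each $z_n$ at a constant frequency.*

*(d) There are constants $c_n$ and closed contours $\Gamma_n$ avoiding the periodic spectrum such that, near $\mathcal T(\psi)$,*

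$$|z_n(v)|^2=\Big|c_n+\frac1\pi\oint_{\Gamma_n}\frac{\lambda\,\partial_\lambda\Delta(\lambda;v)}{\sqrt{\Delta(\lambda;v)^2-4}}\,d\lambda\Big| . \tag{7}$$

*For large $|n|$, and for all $n$ if $\psi=0$, $c_n=0$ and $\Gamma_n$ is the circle $|\lambda-n\pi|=\pi/4$.*

*The functions with simple periodic spectrum are residual in every $H^j$.*

Fix a small absolute constant $\eta_0$, to be determined in Lemma 4. By (6) and compactness there is an integer $n_0$ such that, for $|n|>n_0$, the last sentence of (d) applies and

$$\sup_{|\lambda-n\pi|\le2}|M(\lambda;v_1,v_2)-E_\lambda|\le\eta_0 \tag{8}$$

for all $(v_1,v_2)$ near $\{(v,\bar v):v\in\mathcal T(\psi)\}$. If $\psi=0$ we take $n_0=-1$.

We call $\varphi$ **regular** if it is so close to such a $\psi$ that (7) and (8) hold near $\mathcal T(\varphi)$ and $z_n(\varphi)\ne0$ for $|n|\le n_0$. The regular functions include an open dense subset of every $H^j$. They also include a ball about zero, so that traveling waves ($A^-=0$) are covered.

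# 3 Estimates on the Conserved Quantities

For complex $p$ and $w$ with $w^2=1+p^2$, consider

$$\partial_x\Psi=U\Psi,\qquad U=\begin{pmatrix}i\beta&q\\ r&-i\beta\end{pmatrix}, \tag{9}$$

$$\beta=\frac p2\cos\frac u2,\qquad q=-\frac i4\partial_tu-\frac w2\sin\frac u2,\qquad r=-\frac i4\partial_tu+\frac w2\sin\frac u2 .$$

Let $V$ be obtained from $U$ by replacing $(\partial_tu,p,w)$ with $(\partial_xu,-w,-p)$. Then $\partial_tU-\partial_xV+[U,V]=0$ is the SG equation [6]. Hence the trace $D(p,w)$ of the monodromy of (9) over the period $1/\epsilon$ is conserved by SG. This extends from smooth to finite energy solutions by continuity. The linear parts of $q$ and $r$ are

$$q_1=-\tfrac14(wu+i\partial_tu),\qquad r_1=\tfrac14(wu-i\partial_tu).$$

To extract envelopes from $Z$, let $b=\frac14\min(k,1)$, and let $\Pi^\pm$ project onto the wavenumbers $|\xi\mp k|\le2b$. Define $v(Z)=(v^+,v^-)$ and $Q(Z)$ by

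$$v^\pm(\epsilon x)=\tfrac12e^{\mp ikx}\Lambda\Pi^\pm Z,\qquad Q(Z)=\sum_\xi\frac{(\xi^2-k^2)^2}{\xi^2+4}|\hat Z(\xi)|^2 .$$

The weight in $Q$ is comparable to $(|\xi|-k)^2$. Comparing symbols gives

$$\begin{aligned}
&\|W[S]\|_E\le C(\|S\|_{L^2}+\epsilon\|S\|_{H^1}),\qquad |W[S]|_1\le C\|S\|_{H^1},\\
&Q(W[S])^{1/2}+\|v(W[S])-S\|_{L^2}\le C\epsilon\|S\|_{H^1},\\
&\|v(Z)\|_{L^2}+Q(Z)^{1/2}\le C\|Z\|_E,\\
&\epsilon\|\partial_\chi v(Z)\|_{L^2}+\|Z-W[v(Z)]\|_E\le CQ(Z)^{1/2}.
\end{aligned} \tag{10}$$

**Remark 1** *The constructions in Lemmas 2 and 3 use only linear operators, power series and contractions. They remain valid, and are analytic, when $Z$ and $\bar Z$ are treated as independent. By Cauchy's estimate, each bound which is uniform on $\|\cdot\|_*$-bounded sets therefore gives a Lipschitz bound on such sets, uniformly in $\epsilon$.*

We first show that energy cannot leave the vicinity of the carriers.

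**Lemma 2** *On each ball $\|Z\|_E\le K$ the SG equation conserves a real functional $F=Q+\epsilon^2\mathcal R$ with $|\mathcal R(Z)|\le C(K)|Z|_1^2$. On $\|\cdot\|_*$-bounded sets, $\mathcal R$ is Lipschitz in $\|\cdot\|_*$, uniformly in $\epsilon$.*

**Proof:** Take $p=i\kappa$ with $\kappa=1$ or $2$, so that $w^2=1-\kappa^2$. Put $a=\epsilon|Z|_1\le C\epsilon^{1/2}$. The ratio $y=\Psi_1/\Psi_2$ obeys

$$(\partial_x+\kappa)y=q+\kappa\big(1-\cos\tfrac u2\big)y-ry^2 .$$

The function $y_1=(\partial_x+\kappa)^{-1}q_1$ satisfies $\|y_1\|_E\le C\epsilon$ and $|y_1|_1\le Ca$. Also $\|q-q_1\|+\|r-r_1\|\le C\epsilon a^2$.

On a ball $\|y-y_1\|_E\le C'\epsilon a^2$, (2) gives $|y|_1\le Ca$. There the right-hand side differs from $q_1$ by at most $C\epsilon a^2$ in $\|\cdot\|$. Its Lipschitz constant from $\|\cdot\|_E$ to $\|\cdot\|$ is $O(a^2+\epsilon^{1/2}a)=O(\epsilon)$. For suitable $C'$, the contraction principle therefore gives a periodic solution $y$ in this ball.

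The corresponding Floquet exponent is

$$\alpha=\big\langle\tfrac\kappa2\cos\tfrac u2+ry\big\rangle=\frac\kappa2-\frac\kappa{16}\langle u^2\rangle+\langle r_1y_1\rangle+O(\epsilon^2a^2).$$

It is continuous in time and $D=2\cosh(\alpha/\epsilon)$, so it is conserved. The part of $\langle r_1y_1\rangle$ which is even in $w$ equals

$$-\frac\kappa{16}\sum\frac{w^2|\hat u|^2+|\widehat{\partial_tu}|^2}{\xi^2+\kappa^2}.$$

Averaging $\alpha$ over $\pm w$ thus gives the conserved quantity

$$\frac\kappa2-\frac{\kappa\epsilon^2}4\sum\frac{\Lambda^2|\hat Z|^2}{\xi^2+\kappa^2}+O(\epsilon^4|Z|_1^2).$$

The energy similarly gives $4\epsilon^2\sum\Lambda^2|\hat Z|^2+O(\epsilon^4|Z|_1^2)$. By partial fractions, the weight in $Q$ is a linear combination of $\Lambda^2$, $\Lambda^2/(\xi^2+1)$ and $\Lambda^2/(\xi^2+4)$. Take the corresponding combination of the three conserved quantities, and then its real part. The Lipschitz bound follows from Remark 1. □

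We now take $p=\pm k+\zeta$ with $|\zeta|<b$ and $\mathrm{Re}\,w>0$, and write $D(p)$ for the trace. For a function of $\zeta$, let $g^*(\zeta)=\overline{g(\bar\zeta)}$. Thus $r=-q^*$ and $\beta^*=\beta$.

Let $\mathcal H$ be the real Banach space of bounded analytic maps $h=(\mu,v)$ from the disc $|\zeta|<b$ to $\mathbb C\times L^2$ with $\mu^*=\mu$. Its norm is $\|h\|_{\mathcal H}=\sup_\zeta(|\mu|+\|v\|_{L^2})$. We identify $v\in L^2$ with the constant map $(0,v)$. To each $h$ we attach the discriminant

$$D_h(\lambda)=\Delta\big(\lambda+\mu(\zeta);v(\zeta),v^*(\zeta)\big)\Big|_{\zeta=-2\epsilon\lambda}.$$

**Lemma 3** *For $Z$ in a $\|\cdot\|_*$-bounded set there are $h^\pm(Z)\in\mathcal H$ such that*

$$D(\pm k-2\epsilon\lambda)=(-1)^mD_{h^\pm(Z)}(\lambda),\qquad 2\epsilon|\lambda|<b .$$

*The maps $Z\mapsto\epsilon^{-1}(h^\pm(Z)-v^\pm(Z))$ are bounded, and Lipschitz from $\|\cdot\|_*$ to $\mathcal H$, uniformly in $\epsilon$.*

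**Proof:** The resonant part of $q$ is $q_0=-\frac\epsilon2\Lambda\Pi^\pm Z=-\epsilon v^\pm(\epsilon x)e^{\pm ikx}$. Since $i\partial_tu=2\epsilon\Lambda Z-\Lambda u$,

$$q_1-q_0=-\tfrac14(w-\Lambda)u-\tfrac\epsilon2\Lambda(1-\Pi^\pm)Z .$$

The symbol $(w-\Lambda)/(\xi-p)=-(p+\xi)/(w+\Lambda)$ is bounded and analytic in $\zeta$. So is $\Lambda/(\xi-p)$ for $|\xi\mp k|>2b$. Hence $(\partial_x-ip)y=q_1-q_0$ has a periodic solution, analytic in $\zeta$, with $\|y\|_*\le C\epsilon$.

Make the periodic change of variables

$$\Psi=(1+yy^*)^{-1/2}\begin{pmatrix}1&y\\-y^*&1\end{pmatrix}\tilde\Psi .$$

The new system has the form (9), with $\tilde r=-\tilde q^*$, $\tilde\beta^*=\tilde\beta$ and

$$\begin{aligned}
(1+yy^*)\,\tilde q&=q_0+(q-q_1)+ip\big(\cos\tfrac u2-1\big)y+q^*y^2,\\
(1+yy^*)\,i\tilde\beta&=i\beta(1-yy^*)+q^*y-qy^*+\tfrac12(y^*\partial_xy-y\partial_xy^*).
\end{aligned}$$

Consequently $\|\tilde q-q_0\|\le C\epsilon^3$ and $\|\tilde\beta-p/2\|\le C\epsilon^2$. The periodic function $\theta=\int_0^x(\tilde\beta-\langle\tilde\beta\rangle)\,dx'$ therefore has $\|\theta\|_\infty\le C\epsilon$.

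Remove from $\tilde\Psi$ the factor $\mathrm{diag}(e^{i(\theta\pm kx/2)},e^{-i(\theta\pm kx/2)})$, which changes by $(-1)^m$ over a period. In the variable $\epsilon x$ we obtain (5), with spectral parameter $-\zeta/2\epsilon+\mu$ and

$$\mu=-\epsilon^{-1}\langle\tilde\beta-p/2\rangle,\qquad v_1=-\epsilon^{-1}\tilde q\,e^{-2i\theta\mp ikx},\qquad v_2=v_1^* .$$

Set $h^\pm=(\mu,v_1)$. The bounds above give $|\mu|+\|v_1-v^\pm\|_{L^2}\le C\epsilon$, and Remark 1 completes the proof. □

Now fix a regular $\varphi$, and let $N=\lfloor b/(8\pi\epsilon)\rfloor$. For $h\in\mathcal H$ near $\mathcal T(\varphi)$ and $|n|\le N$, define $\rho_n(h)\ge0$ by letting $\rho_n(h)^2$ be the right-hand side of (7) with $D_h$ in place of $\Delta$. The branch of the root is fixed by continuity. For constant $h=v$ we have $\rho_n(v)=|z_n(v)|$. By Lemma 3, the numbers $\rho_n(h^\pm(Z))$ are conserved by SG as long as they are defined.

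It is essential to estimate the $\rho_n$ rather than their squares, and to lose nothing from the fact that there are $O(1/\epsilon)$ of them.

**Lemma 4** *There are $\eta,C>0$ such that, if $h_0,h_1\in\mathcal H$ lie within $\eta$ of the same point of $\mathcal T(\varphi)$, then*

$$\sum_{|n|\le N}\big(\rho_n(h_0)-\rho_n(h_1)\big)^2\le C\|h_0-h_1\|_{\mathcal H}^2 .$$

**Proof:** On a fixed disc containing the contours with $|n|\le n_0$, the function $D_h$ is within $O(\eta)$ of $\Delta(\cdot;\varphi)$ and is Lipschitz in $h$. These contours avoid the zeros of $\Delta^2-4$, and $z_n(\varphi)\ne0$. So these finitely many $\rho_n$ are Lipschitz.

Let $n_0<|n|\le N$. For real $s$ put $h_s=h_0+s(h_1-h_0)/\|h_1-h_0\|_{\mathcal H}$. This path reaches its target at $s=\|h_1-h_0\|_{\mathcal H}\le2\eta$. Its entries $\mu_s,v_s,v_s^*$ are affine in $s$, and we extend them to complex $|s|\le4\eta$. Let $M_s(\lambda)$ be the monodromy matrix in the definition of $D_{h_s}(\lambda)$.

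On the disc $B_n=\{|\lambda-n\pi|\le\pi/2\}$ we have $2\epsilon|\lambda|\le b/2$. By (8), $|M_s-E_\lambda|\le2\eta_0$ there if $\eta$ is small. Let $g_n$ be the largest modulus of the off-diagonal entries of $M_s(\lambda)$ for $\lambda\in B_n$ and $|s|\le3\eta$. We claim that

$$\sum_{n_0<|n|\le N}g_n^2\le C . \tag{11}$$

Indeed, (6) applies to $M(\lambda+\mu_s(\zeta);v_s(\zeta),v_s^*(\zeta))$ when $s$ and $\zeta$ are frozen. By Cauchy's formula, the entries for $|s|\le3\eta$, $|\zeta|\le b/2$ are bounded by a constant times their quadratic means over $|s|=4\eta$, $|\zeta|=3b/4$. Summing under the mean gives (11).

If $\eta_0$ is small, $M_s$ has on $\Gamma_n$ a simple eigenvalue $\nu=(-1)^ne^{-i\vartheta}$, with $\vartheta$ close to $\lambda-n\pi$. Since $D_{h_s}=2(-1)^n\cos\vartheta$, an integration by parts in (7) gives, for real $s$,

$$\rho_n(h_s)^2=|I_n(s)|,\qquad I_n(s)=\frac1{\pi i}\oint_{\Gamma_n}\vartheta\,d\lambda .$$

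The entries of $M_s$ satisfy $(\nu-M_{11})(\nu-M_{22})=M_{12}M_{21}$, and $|\nu-M_{22}|$ is bounded below on $\Gamma_n$. Hence $\vartheta=i\log((-1)^nM_{11})+O(g_n^2)$. The logarithm is analytic in $B_n$, so its integral vanishes. Thus $I_n$ is analytic in $s$, and

$$|I_n(s)|\le Cg_n^2,\qquad |s|\le3\eta . \tag{12}$$

Next we show that $I_n(s)\ge0$ for real $s$. The function $\arccos^2$ is analytic off $(-\infty,-1]$. So $\vartheta^2=\arccos^2((-1)^nD_{h_s}/2)$ is analytic in all of $B_n$, and uniformly close to $(\lambda-n\pi)^2$. For real $\lambda$ the matrix $M_s$ is in $SU(2)$, so that $\vartheta^2\ge0$.

By Rouché's theorem $\vartheta^2$ has two zeros in $B_n$, both near $n\pi$. By the sign just found they have the form $\lambda_0\pm i\gamma$, with $\lambda_0$ real and $\gamma\ge0$. Write $\vartheta^2=((\lambda-\lambda_0)^2+\gamma^2)P(\lambda)^2$. Here $P$ is analytic, real on the real axis, and close to $1$ by the maximum principle. Collapsing $\Gamma_n$ onto the segment between the zeros yields

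$$I_n(s)=\frac{2\gamma^2}\pi\int_{-1}^1\sqrt{1-\varsigma^2}\;\mathrm{Re}\,P(\lambda_0+i\gamma\varsigma)\,d\varsigma\ \ge0 .$$

We finish with Glaeser's classical argument for nonnegative functions. For $0\le s\le2\eta$ and real $|s'|\le\eta/2$, (12) and Cauchy's estimate give

$$0\le I_n(s+s')\le I_n(s)+s'I_n'(s)+Cg_n^2s'^2 .$$

If $I_n(s)>0$, take $|s'|$ to be a small fixed multiple of $I_n(s)^{1/2}/g_n$, which (12) allows, with sign opposite to that of $I_n'(s)$. This gives $|I_n'|\le Cg_nI_n^{1/2}$. Hence $\rho_n(h_s)=I_n(s)^{1/2}$ has Lipschitz constant $Cg_n$, and (11) proves the lemma. □

The remaining actions are controlled by smoothness.

**Lemma 5** *Let $\varphi\in H^1$ be regular. If $v\in H^1$ is sufficiently close to $\mathcal T(\varphi)$ in $L^2$, then*

$$\mathrm{dist}_{L^2}(v,\mathcal T(\varphi))\le C\Big(\sum_{|n|\le N}(|z_n(v)|-|z_n(\varphi)|)^2\Big)^{1/2}+\frac CN(1+\|v\|_{H^1}).$$

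**Proof:** By Proposition 1(b) there is $S\in\mathcal T(\varphi)$ with $|z_n(v)-z_n(S)|=\big||z_n(v)|-|z_n(\varphi)|\big|$ for all $n$. Then $z(S)$ is a nearest point of $z(\mathcal T(\varphi))$ to $z(v)$. Since $z$ is bi-Lipschitz near this compact torus,

$$\|v-S\|_{L^2}\le C\|z(v)-z(S)\|_{\ell^2}\le C'\,\mathrm{dist}_{L^2}(v,\mathcal T(\varphi)).$$

Also $z(v)-z(S)=dz(S)(v-S)+O(\|v-S\|_{L^2}^2)$ in $\ell^2$. The torus is compact in $H^1$, so $dz(S):H^1\to\mathfrak h^1$ is uniformly bounded. The components of $z(v)-z(S)$ with $|n|>N$ therefore have norm at most

$$CN^{-1}\|v-S\|_{H^1}+C\|v-S\|_{L^2}^2 .$$

The quadratic term can be absorbed on the left. □

# 4 Estimates on the Validity of the Amplitude Equations

We begin with the SG equation and arbitrary envelopes. Suppose that $\|\varphi\|_{H^1}\le K$ and $\|Z(0)-W[\varphi]\|_E\le K\epsilon$. By (2) and (10), $Q(Z(0))\le C\epsilon^2$ and $|Z(0)|_1\le C$.

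Split the Fourier series of $Z$ at $||\xi|-k|=\epsilon l$, where $l\ge1$. The Cauchy-Schwarz inequality gives $|Z|_1\le Cl^{1/2}\|Z\|+C\epsilon^{-1}l^{-1/2}Q^{1/2}$. With $l=1+Q^{1/2}/\epsilon$ we obtain $|Z|_1^2\le C(1+Q^{1/2}/\epsilon)$. Lemma 2 then gives $Q\le C\epsilon^2+C\epsilon Q^{1/2}$. Hence $Q\le C\epsilon^2$ and $|Z|_1\le C$ for all time. By (10), the envelopes $v(Z(t))$ are bounded in $H^1$ and represent $Z(t)$ up to $O(\epsilon)$.

Now fix any $t_0$, and let $S$ be the truncation of $v(Z(t_0))$ to its Fourier modes of index at most $l$. Its $L^2$ distance from $v(Z(t_0))$ is $O(1/l)$. The solutions of (3) issuing from these two pairs are bounded in $H^1$, by conservation of mass and energy. By Gronwall's inequality they stay within $C(T)/l$ of each other in $L^2$ for $\tau\le T$. The solution issuing from $S$ is bounded in $H^4$ by a constant $C(l,T)$. Lemma 1 and (10) therefore bound the error of the approximation started at $t_0$ by $C(T)/l+C(l,T)\epsilon$. Letting $\epsilon\to0$ and then $l\to\infty$, we have proved:

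**Theorem 1** *Let $f=\sin$, $\|\varphi\|_{H^1}\le K$ and $\|Z(0)-W[\varphi]\|_E\le K\epsilon$. There is $C=C(K)$ such that, for small $\epsilon$ and all $t\in\mathbb R$,*

$$\|v(Z(t))\|_{H^1}+|Z(t)|_1\le C,\qquad \|Z(t)-W[v(Z(t))]\|_E\le C\epsilon .$$

*For every $T>0$, uniformly over these solutions,*

$$\lim_{\epsilon\to0}\ \sup_{t_0\in\mathbb R}\ \sup_{0\le t\le T\epsilon^{-2}}\|Z(t_0+t)-W[\Phi_tv(Z(t_0))]\|_E=0 .$$

We turn to regular envelopes $\varphi^\pm\in H^1$ and general $f$. Put $\mathcal T=\mathcal T(\varphi^+)\times\mathcal T(\varphi^-)$ and

$$d(t)=\min_{S\in\mathcal T}\|Z(t)-W[S]\|_E .$$

Assume that

$$\|Z(0)-W[\varphi]\|_E\le\delta,\qquad \epsilon\le\delta\le c_0\epsilon^{1/2}, \tag{13}$$

where $c_0$ will be chosen below. Let $T_*=\infty$ if $f=\sin$, and $T_*=\delta\epsilon^{-4}$ otherwise. We treat positive times, negative times being the same.

Suppose that $d\le\epsilon^{1/2}$ on an interval $[0,t_*]$ with $t_*\le T_*$. By (2) and (10), $\|Z\|_*$ is then bounded on this interval, and $v^\pm(Z)$ is within $C\epsilon^{1/2}$ of $\mathcal T(\varphi^\pm)$. Lemmas 2–5 thus apply, with constants independent of $\delta$ and $t_*$.

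If $f=\sin$, then $F$ and the $\rho_n(h^\pm(Z))$ are constant. Otherwise, divide the interval into at most $2\delta\epsilon^{-4}$ steps of length at most one. On each step compare $Z$ with the SG solution $Z'$ having the same value at the start of the step. Since $\|f(u)-\sin u\|\le C\epsilon^5$, the energy inequality and (2) give

$$\|Z-Z'\|_E\le C\epsilon^4,\qquad \|Z-Z'\|_*\le C\epsilon^{7/2}.$$

By Lemma 2, $F$ changes in one step by at most $C\epsilon^4(Q^{1/2}+\epsilon)$. By Lemmas 3 and 4, the sequence $(\rho_n(h^\pm(Z)))_{|n|\le N}$ changes by at most $C\epsilon^4$ in $\ell^2$.

We have $Q(Z(0))\le C\delta^2$ by (10) and (13). In either case, then, $\bar Q=\sup_{[0,t_*]}Q$ satisfies $\bar Q\le C\delta^2+C\delta\bar Q^{1/2}$. Therefore

$$Q(Z(t))\le C\delta^2,\qquad \|v(Z(t))\|_{H^1}\le C\delta/\epsilon . \tag{14}$$

Moreover, the sequence $(\rho_n(h^\pm(Z)))_{|n|\le N}$ moves by at most $C\delta$ in total. By Lemma 3 and (10),

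$$\|h^\pm(Z(t))-v^\pm(Z(t))\|_{\mathcal H}\le C\epsilon,\qquad \|h^\pm(Z(0))-\varphi^\pm\|_{\mathcal H}\le C\delta .$$

Two more applications of Lemma 4 give

$$\sum_{|n|\le N}\big(|z_n(v^\pm(Z(t)))|-|z_n(\varphi^\pm)|\big)^2\le C\delta^2 .$$

Since $1/N\le C\epsilon$, Lemma 5 and (14) provide $S\in\mathcal T$ with $\|v(Z(t))-S\|_{L^2}\le C\delta$. By (10) and (14),

$$d(t)\le\|Z-W[v(Z)]\|_E+\|W[v(Z)-S]\|_E\le C_0\delta$$

for some $C_0\ge1$. Choose $c_0=1/(2C_0)$. Then $d\le\frac12\epsilon^{1/2}$ on $[0,t_*]$. By continuity our supposition holds up to time $T_*$, and we conclude:

**Theorem 2** *Let $\varphi^\pm\in H^1$ be regular. There are $\epsilon_0,c_0,C_0>0$ such that, if $\epsilon<\epsilon_0$ and (13) holds, then*

$$\min_{S\in\mathcal T}\|Z(t)-W[S]\|_E\le C_0\delta .$$

*This holds for all $t\in\mathbb R$ in the case of the SG equation, and for $|t|\le\delta\epsilon^{-4}$ in the general case (1).*

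It remains to locate the solution on the torus. Assume now that $\varphi^\pm\in H^4$, so that $\mathcal T$ is bounded in $H^4$. The $\sigma^\pm$ are constant on $\mathcal T$. By Proposition 1(c), the NLS flow on $\mathcal T$ is conjugate to a group of isometries through the bi-Lipschitz map $z$. Translations and changes of phase are isometries. Hence $\Phi_t$ is a group of maps of $\mathcal T$ with

$$\|\Phi_tS-\Phi_tS'\|_{L^2}\le C\|S-S'\|_{L^2},\qquad S,S'\in\mathcal T,\quad t\in\mathbb R . \tag{15}$$

Let $t_j=j\epsilon^{-2}$ and $S_0=\varphi$. For $0<t_j\le T_*$, Theorem 2 gives $S_j\in\mathcal T$ with $\|Z(t_j)-W[S_j]\|_E\le C_0\delta$. Since $\|u\|_\infty\le C\epsilon$ throughout, Lemma 1 can be restarted at each $t_j$ with the same constants:

$$\|Z(t)-W[\Phi_{t-t_j}S_j]\|_E\le C\delta,\qquad t_j\le t\le\min(t_{j+1},T_*). \tag{16}$$

Taking $t=t_{j+1}$ and using (10), we get $\|S_{j+1}-\Phi_{t_1}S_j\|_{L^2}\le C\delta$. By (15) these errors add without being amplified:

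$$\|\Phi_{t-t_j}S_j-\Phi_t\varphi\|_{L^2}\le\sum_{i=1}^j\|\Phi_{t-t_i}S_i-\Phi_{t-t_i}\Phi_{t_1}S_{i-1}\|_{L^2}\le Cj\delta . \tag{17}$$

Combining (16), (17) and (10), we obtain our main estimate.

**Theorem 3** *Let $\varphi^\pm=\frac\omega2A^\pm(\cdot,0)\in H^4$ be regular, and let $A^\pm$ solve (3). Under the hypotheses of Theorem 2, and on the same time interval,*

$$\|Z(t)-Z_A(t)\|_E\le C_1\delta\,(1+\epsilon^2|t|),$$

*where $C_1$ is independent of $\epsilon$, $\delta$ and $t$.*

To pass to the supremum norm, apply (2) to (16). Apply to (17) the inequality $\|g\|_{L^\infty}^2\le C\|g\|_{L^2}\|g\|_{H^1}$, recalling that $\mathcal T$ is bounded in $H^1$. The choice $\delta=O(\epsilon)$ is the class of initial data admitted by PW, and gives:

**Corollary 1** *Let $\frac\omega2A^\pm(\cdot,0)\in H^4$ be regular, and let $K,T>0$. Suppose that $\|u-u_A\|_E+\|\partial_t(u-u_A)\|\le K\epsilon^2$ at $t=0$. Then, for small $\epsilon$,*

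$$\|u-u_A\|_E+\|\partial_t(u-u_A)\|\le C\epsilon^2(1+\epsilon^2|t|),$$

$$\|u-u_A\|_\infty\le C\epsilon^{3/2}(1+\epsilon^2|t|)^{1/2}.$$

*These bounds hold for all $t\in\mathbb R$ in the case of the SG equation, and for $|t|\le T\epsilon^{-3}$ in the general case (1). In particular, both errors are $o(\epsilon)$ for $t=o(\epsilon^{-3})$.*

For $|t|\le T_0\epsilon^{-2}$ these are the bounds of PW.

# 5 Discussion

We first show that the linear growth in Theorem 3 is optimal. Take $A^-=0$ and $A^+(\chi,0)=ae^{2\pi i\chi}$, with $a>0$ small enough that the envelope is regular and $a^2\omega^2<8\pi^2$. With $k_\epsilon=k+2\pi\epsilon$, equation (3) gives

$$Z_A=ae^{i(k_\epsilon x-\Omega_0t)},\qquad \Omega_0=\omega+2\pi c_g\epsilon+\Big(\frac{2\pi^2}{\omega^3}-\frac{a^2}{4\omega}\Big)\epsilon^2 .$$

The SG equation has the exact solution $u=u_0(k_\epsilon x-\Omega t)$, where $u_0$ is the pendulum oscillation of amplitude $2\epsilon a$, rescaled to period $2\pi$. The classical expansion of the pendulum frequency gives $\Omega^2=k_\epsilon^2+1-\epsilon^2a^2/2+O(\epsilon^4)$. Also $Z=ae^{i(k_\epsilon x-\Omega t)}+O(\epsilon^2)$ uniformly in time. Hence

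$$\Omega-\Omega_0=\frac{\pi k(a^2\omega^2-8\pi^2)}{2\omega^5}\,\epsilon^3+O(\epsilon^4),$$

$$\|Z-Z_A\|_E=2a\omega\big|\sin\tfrac12(\Omega-\Omega_0)t\big|+O(\epsilon).$$

The error is comparable to $\epsilon^3t$ for $\epsilon^{-2}\ll t\ll\epsilon^{-3}$. It becomes as large as the wave at a time of order $\epsilon^{-3}$.

Some restriction on the envelopes is also needed in Theorem 3, because of the Benjamin-Feir instability. Take $\varphi=(B,0)$ with a constant $B>\pi$. The linearization of (4) about $Be^{2iB^2\tau'}$ has a mode $g$, proportional to $\cos2\pi\chi$, with growth rate $4\pi\sqrt{B^2-\pi^2}$. Let $\delta=\epsilon^{3/4}$ and $Z(0)=W[(B+\delta g,0)]$, with $g$ normalized so that (13) holds.

By Theorem 1 and Lemma 1, the SG solution follows the perturbed solution of (3) to within $O(\epsilon)=o(\delta)$ up to $t=T\epsilon^{-2}$. At that time $\delta^{-1}\|Z-Z_A\|_E$ therefore tends, as $\epsilon\to0$, to a fixed positive multiple of

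$$\exp\big(2\pi\sqrt{B^2-\pi^2}\,T/\omega^3\big).$$

This exceeds $C_1(1+T)$ for large $T$. So Theorem 3 is false for this envelope, although Theorem 1 still applies to it.

The proof also gives a spectral account of why the coupling between the wavetrains is so weak. In Lemma 3 the counterpropagating wave is nonresonant. Its local intensity is absorbed into the phase $\theta$, which plays the part of the terms $B^\pm$ of PW. Its mean intensity enters through the shift $\mu$ of the spectral parameter. By Lemma 4, neither changes the actions by more than $O(\epsilon)$, at any time.

We have not treated localized envelopes, quadratic nonlinearities or the defocusing sign. Theorem 2 also suggests that, for the SG equation, an $O(\epsilon)$ correction of the MFNLS frequencies should give an approximation which is uniformly valid for all time. This would require control of the SG angle variables as well as the actions, and we leave it open.
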